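\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{mainthm}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newcommand{\g}{\mathfrak g}
\newcommand{\M}{\mathfrak M}
\newcommand{\bA}{\mathbb A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\sa}{\mathsf a}
\newcommand{\sfb}{\mathsf b}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\mathrm e}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\vol}{vol}

\title{Two-Dimensional Yang-Mills Theory in Batalin-Vilkovisky Formalism:\\ the Exact Partition Function in Every Regular Gauge}
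\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We sum the BV-BFV Feynman expansion of 2D Yang-Mills theory on any compact oriented surface with non-empty boundary, without cutting the surface. The propagator is any one with the standard singularity, for instance that of the Lorenz gauge of any metric. The structure group is any compact Lie group, and the quadratic term of the action may be replaced by any invariant polynomial $V$. After integration over the residual fields we obtain the Migdal-Witten partition function, with $V$ evaluated at the shifted weight $\hbar(\lambda+\rho)$. We also obtain the exact formula for Wilson graphs. For the quadratic action, the answer differs by the factor $\exp(-\ii\hbar a\dim\g/48)$ from the one found by Iraso and Mnev in a singular gauge, where $a$ is the area.
\end{abstract}

\section{Introduction}

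We consider the gauge theory on a compact connected oriented surface $\Sigma$ with first-order action
\begin{equation}\label{action}
S=\int_\Sigma \big\langle B,\dd A+\tfrac12[A,A]\big\rangle+\mu\,V(B).
\end{equation}
Here $A$ is a connection with compact structure group $G$, the field $B$ is a section of the coadjoint bundle, $\mu$ is a smooth $2$-form of total area $a$, and $V$ is a $G$-invariant polynomial on $\g^*$. Ordinary 2D Yang-Mills theory is the case of a semisimple $\g$ and $V=\frac12(B,B)$, with $(\,,)$ the inverse Killing form. Other potentials give the generalized Yang-Mills theories \cite{W92,GSY}.

For the ordinary theory with $G$ simply connected, Iraso and Mnev \cite[Theorem 1]{IM} derived the solution of Migdal and Witten \cite{Mig,W91} from the perturbative BV-BFV quantization of \cite{CMR}. For a surface with $n$ boundary circles in $\bA$-polarization they found
\begin{equation}\label{IM}
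\Big[\int_{\text{residual fields}}Z^{\text{BV-BFV}}(\Sigma)\Big]
=\sum_R(\dim R)^{\chi(\Sigma)}\,\e^{-\frac{\ii\hbar a}{2}C_2(R)}\,|R\rangle^{\otimes n}.
\end{equation}
The sum is over irreducible representations, and $|R\rangle$ is the character $\chi_R$ of a boundary holonomy.

Their computation takes place in a very special gauge. The surface is cut into elementary pieces and the area is concentrated on cylinders. These carry the distributional axial propagator, for which almost all diagrams vanish. The general formalism of \cite{CMR} uses instead propagators that are smooth off the diagonal, such as that of the Lorenz gauge. Diagrams with arbitrarily many loops then contribute, and our aim is to sum them.

We call a propagator \emph{regular} if it differs locally by a smooth form from the standard angle form (Definition~\ref{def:prop}). For an irreducible representation $R$ of $G$, put
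\[
V_R=V\big(\hbar(\lambda_R+\rho)\big).
\]
Here $\rho$ is the half-sum of positive roots, and $\lambda_R\in\g^*$ is the highest weight of an irreducible constituent of $R$ restricted to the identity component. Weights are real, so that a torus acts by $\e^{\ii\langle\lambda,\cdot\rangle}$. The constituents are conjugate under $G$, so $V_R$ is well defined.

\begin{mainthm}\label{main}
Let $G$ be any compact Lie group, $V$ any invariant polynomial and $\mu$ any smooth $2$-form. Let $\Sigma$ have $n\ge1$ boundary circles, all in $\bA$-polarization. Then, for every choice of regular propagators on $\Sigma$,
\begin{equation}\label{eq:main}
\int_{\text{residual fields}}Z^{\text{BV-BFV}}(\Sigma)
=\sum_R(\dim R)^{\chi(\Sigma)}\,\e^{\frac{\ii}{\hbar}aV_R}\,|R\rangle^{\otimes n}.
\end{equation}
This is an identity of power series in $\mu$ whose coefficients are distributions on $G^n$. After pairing with any character, the series converges for all $\mu$ and all $\hbar\ne0$.
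\end{mainthm}

The left side is defined in Section~\ref{sec:res}. It involves the expansion around every flat connection, with the zero-modes of $A$ treated as collective coordinates.

\subsection{Main results}

\begin{itemize}
\item Theorem~\ref{main}, which removes the special gauge, the cutting, and the restrictions on $G$ and $V$ from \eqref{IM}.
\item Its extension to arbitrary Wilson graphs (Theorem~\ref{thm:wilson}).
\item The pointwise identity behind both (Theorem~\ref{thm:vol}). The trees and wheels of $BF$ theory with point sources compute the Haar volume form on the moduli space of flat connections on the punctured surface, up to one explicit factor for each puncture.
\item Formula \eqref{IM} does \emph{not} hold unchanged in regular gauges. For $V=\frac12(B,B)$, the Freudenthal-de Vries formula $-(\rho,\rho)=\dim\g/24$ gives
\[
V_R=-\frac{\hbar^2}{2}\Big(C_2(R)+\frac{\dim\g}{24}\Big).
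\]
Thus the Lorenz gauge of every metric gives \eqref{IM} multiplied by $\e^{-\ii\hbar a\dim\g/48}$. In particular \eqref{IM} is not a limit of metric answers, contrary to what is suggested in \cite[Remark 1.1]{IM}. The difference already appears on the disk, where there are no collective coordinates. It is removed by adding the local counterterm $\hbar^2\dim\g/48$ to $V$.
\end{itemize}

For a closed surface the Yang-Mills partition function is not a power series in the area, and we still need one cut, around a small disk (Section~\ref{sec:closed}). We do not treat non-orientable surfaces or propagators with other singularities.

The shift by $\rho$ is familiar from non-perturbative treatments \cite{W92,BT}, and $V\mapsto(V_R)$ is the Duflo isomorphism \cite{Duf}. A dependence of 2D Yang-Mills perturbation theory on the type of gauge was found by Nguyen \cite{Ng} for Wilson loops on the plane. Our method descends from Kontsevich's proof of Duflo's theorem by moving points in the half-plane \cite{Kon}. Proposition~\ref{prop:master} extends the differential equations of Torossian and Alekseev-Torossian \cite{Tor,AT} to surfaces with a flat background and zero-modes. The relation of those constructions to $BF$ theory is explained in \cite{AI}.

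\subsection{Plan of the paper}

Section~\ref{sec:background} sets up the Feynman rules and the integral over residual fields. In Section~\ref{sec:moving} we determine how the diagrams change when an area vertex moves, and when it reaches the boundary. Section~\ref{sec:general} deduces the main results. Appendix~\ref{app:prop} shows that the Lorenz gauge is regular. Appendix~\ref{app:disk} contains the only explicit evaluation of diagrams that we need.

\section{Background: Feynman rules in a regular gauge}\label{sec:background}

Until Section~\ref{sec:closed} we assume $\partial\Sigma\neq\emptyset$. Haar measure on $G$ has total mass one. The Lebesgue measure on $\g$ is normalized so that the pullback of Haar measure by $\exp$ is $j(\xi)\,\dd\xi$, where
\[
j(\xi)=\det\frac{\sinh(\ad_\xi/2)}{\ad_\xi/2}.
\]

\subsection{Propagators}

Let $m$ be a flat connection on a $G$-bundle over $\Sigma$. Let $E$ be its adjoint bundle, with flat differential $\dd$, and put $H^\bullet=H^\bullet(\Sigma,\partial\Sigma;E)$. Then $H^0=0$ and
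\begin{equation}\label{euler}
\dim H^1-\dim H^2=-\chi(\Sigma)\dim\g .
\end{equation}
Represent bases of $H^1$ and $H^2$ by closed forms $e_\alpha$ and $e_\beta$ with vanishing pullback to $\partial\Sigma$. The index $\alpha$ always refers to degree one and $\beta$ to degree two, and repeated indices are summed. Let $e^\alpha,e^\beta$ be closed $E^*$-valued forms dual to them under $\int_\Sigma\langle e^\bullet,e_\bullet\rangle$. Put
\[
\Pi(x,y)=e_\alpha(x)\otimes e^\alpha(y)+e_\beta(x)\otimes e^\beta(y).
\]

\begin{definition}\label{def:prop}
A \emph{regular propagator} is a smooth $\mathrm{Hom}(E_y,E_x)$-valued $1$-form $\eta(x,y)$ on the complement of the diagonal in $\Sigma\times\Sigma$, with the following properties for some choice of $\Pi$ and of a complex structure on $\Sigma$.
\begin{enumerate}
\item[(P1)] $\dd\eta=-\Pi$ off the diagonal.
\item[(P2)] The pullback of $\eta$ to $\{x\in\partial\Sigma\}$ vanishes.
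\item[(P3)] Let $z,w$ be the coordinates of $x,y$ in a holomorphic chart, and use a flat frame. Then $\eta=\eta_0\,\mathrm{id}+r$ with $r$ smooth. Here
\[
\eta_0=\frac{1}{2\pi}\dd\arg(z-w)\qquad\text{or}\qquad
\eta_0=\frac{1}{2\pi}\dd\arg\big((z-w)(z-\bar w)\big),
\]
according as the chart is an interior chart or a boundary chart with values in the closed upper half-plane.
\end{enumerate}
\end{definition}

Condition (P3) does not depend on the chart. By Appendix~\ref{app:prop}, regular propagators exist for every $m$. We write $K\omega(x)=\int_y\eta(x,y)\wedge\omega(y)$, and likewise regard $\Pi$ as an operator.

An edge from a vertex to itself is assigned the restriction $\eta_\circ$ of $r$ to the diagonal. A change of chart alters $\eta_\circ$ by a scalar $1$-form. This never matters, because $\eta_\circ$ occurs only in expressions $\tr(\eta_\circ\ad_u)$ and $[\xi,\eta_\circ\xi]$, and $\tr\ad_u=0$. In a boundary chart $\eta_0$ satisfies (P2), and hence so does $r$.

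\subsection{Trees and wheels}

The residual fields of ghost degree zero are $\sa=\sa^\alpha e_\alpha$ and $\sfb=\sfb_\beta e^\beta$. They span the Lagrangian over which we shall integrate; the other residual fields have degree $-1$. The boundary connection is $m+\bA$. Here $\bA$ is an $E$-valued $1$-form on $\partial\Sigma$, given as a power series without constant term in finitely many \emph{boundary parameters}.

We write each area vertex as
\[
V(B(x))=V(\ii\hbar\partial_\xi)\,\e^{-\frac{\ii}{\hbar}\langle B(x),\xi\rangle}\big|_{\xi=0}.
\]
It then suffices to study $BF$ theory with \emph{sources} $\xi_s\in E_{x_s}$ at distinct interior points $x=(x_1,\dots,x_k)$. Introduce the currents
\[
J=\sum_s\xi_s\,\delta_{x_s},\qquad J_\partial=\delta_\partial\wedge\bA .
\]
Here $\delta_\partial=\dd 1_\Sigma$, so that $\int\delta_\partial\wedge\omega=-\int_{\partial\Sigma}\omega$ for a $1$-form $\omega$.

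A cubic vertex has two inputs ($A$-legs) and one output ($B$-leg). Therefore every connected diagram is a tree, or a wheel with trees attached \cite{Mn,CMR}. The trees rooted at a point sum to the unique formal solution $A$ of
\begin{equation}\label{tree}
A=\sa+K(\cN+J_\partial),\qquad \cN=J-\tfrac12[A,A].
\end{equation}
The trees rooted on $\sfb$ and the wheels give, respectively,
\begin{equation}\label{wheel}
\tau^\beta=\int_\Sigma\langle e^\beta,\cN+J_\partial\rangle,\qquad
W=\sum_{l\ge1}\frac{(-1)^{l-1}}{l}\Str(K\ad_A)^l ,
\end{equation}
where
\[
\Str(K\ad_A)^l=\int_{\Sigma^l}\tr\big(\eta(y_1,y_2)\ad_{A(y_2)}\cdots\eta(y_l,y_1)\ad_{A(y_1)}\big).
\]
With an observable $\phi$ of the connection inserted, the sum of all diagrams is
\begin{equation}\label{alldiagrams}
\exp\Big(-\frac{\ii}{\hbar}\sfb_\beta\tau^\beta+W\Big)\,\phi(m+A).
\end{equation}
These are formal power series in $\sa$, $\xi$ and the boundary parameters. All estimates and limits below are taken coefficient by coefficient.

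We call the cubic vertices \emph{internal}, and the sources and the root of a tree \emph{external}. We use the compactified configuration spaces of \cite{Kon,CMR}. They are compact manifolds with corners to which the forms $\eta_0$ extend smoothly. Their faces of codimension one are of two kinds:
\begin{itemize}
\item $l\ge2$ points collide in the interior; the fibre is Kontsevich's space $C_l$, of dimension $2l-3$;
\item $l\ge1$ points tend to one boundary point; the fibre is $C_{l,0}$, of dimension $2l-2$.
\end{itemize}
In particular every diagram converges absolutely and depends smoothly on its external vertices.

\begin{lemma}\label{lem:reg}
\begin{enumerate}
\item[(i)] The form $A$ is smooth on $\Sigma\setminus x$, up to the boundary, and its pullback to $\partial\Sigma$ is $\bA$.
\item[(ii)] Near $x_s$ we have $A=\frac{1}{2\pi}\xi_s\,\dd\arg(z-x_s)+O(|z-x_s|^{-1/2})$.
\end{enumerate}
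\end{lemma}

\begin{proof}
(i) Locally, the singular part of $K$ consists of Cauchy transforms over a half-plane, evaluated at $z$ or $\bar z$, and their conjugates. The Cauchy transform of a smooth compactly supported function on the closed half-plane is smooth up to the real axis from either side. So $K\omega$ is smooth up to the boundary wherever $\omega$ is. Since $|\eta(x,y)|\le C\,\mathrm{dist}(x,y)^{-1}$ is integrable, (P2) shows that $K\omega$ pulls back to zero on $\partial\Sigma$. For a smooth extension $\tilde\bA$ of $\bA$, Stokes' theorem gives
\[
KJ_\partial=\tilde\bA-\Pi\tilde\bA-\dd K\tilde\bA-K\dd\tilde\bA .
\]
Thus $KJ_\partial$ is smooth and has boundary value $\bA$. Now use \eqref{tree} and induction on the degree.

(ii) The term $\sa+K(J+J_\partial)$ has the form $\sum_s\xi_s\omega_s+O(1)$. Here the $\omega_s$ are scalar $1$-forms supported in disjoint charts, with $|\omega_s|\le C|z-x_s|^{-1}$. Suppose that
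\begin{equation}\label{bound}
A=\sum_s\xi_s\omega_s+O\Big(1+\sum_s|z-x_s|^{-1/2}\Big)
\end{equation}
holds up to some degree. Since $[\xi_s\omega_s,\xi_s\omega_s]=0$, in the next degree $[A,A]=O(1+\sum_s|z-x_s|^{-3/2})$. The estimate $\int|z-y|^{-1}|y-x_s|^{-3/2}\,\dd^2y\le C|z-x_s|^{-1/2}$ then gives \eqref{bound} in that degree.
\end{proof}

\subsection{Lattice integrals and moduli spaces}\label{sec:lattice}

Fix a closed arc $\partial_0$ in the first boundary circle, with initial point $q$. Let $\partial_1$ be the closure of $\partial\Sigma\setminus\partial_0$, and fix a $G$-bundle with connection over $\partial_1$. The holonomy along $\partial_0$ is left free, since we shall pair the state with a test function of it.

By a \emph{graph} we mean a piecewise smooth embedded graph $\Gamma\supset\partial\Sigma$ which has $\partial_0$ as an edge and whose faces are open disks. Each edge carries a variable $U_e\in G$, and the variables on $\partial_1$ are fixed. An \emph{observable} is a smooth function $\phi$ of the other variables which is gauge invariant at the interior vertices. For central distributions $p_f$ on $G$, indexed by the faces, put
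\begin{equation}\label{lattice}
I_\Gamma(p_f;\phi)=\int\prod_{e\not\subset\partial_1}\dd U_e\;\phi(U)\prod_fp_f(U_{\partial f}).
\end{equation}
To see that this makes sense, choose a tree in the dual graph joining all faces to $\partial_0$. The variables of the edges it crosses can be traded for the $U_{\partial f}$, preserving Haar measure. We use the standard \emph{subdivision invariance} of \eqref{lattice} \cite{Mig,W91,Lev}: the integral is unchanged under a refinement of $\Gamma$ if each old weight is the convolution of the weights of the new faces it contains.

A \emph{spine} $\gamma$ is a system of $N=1-\chi(\Sigma)$ disjoint arcs with ends on $\partial_1$ that cut $\Sigma$ into a disk. Let $\M_x$ be the moduli space of flat bundles on $\Sigma\setminus x$ identified over $\partial_1$ with the fixed one. Choose a spine avoiding $x$. In the cut disk choose counterclockwise lassos around the $x_s$, based at $q$ and otherwise disjoint. The holonomies along these curves give an isomorphism
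\begin{equation}\label{coords}
(\hol_\gamma,U_1,\dots,U_k)\colon\ \M_x\longrightarrow G^N\times G^k .
\end{equation}
Let $\vol_x$ be Haar measure in these coordinates. It is also the measure defined by \eqref{lattice} for a graph separating the $x_s$, with $p_f=1$ on the faces containing a source and $p_f=\delta_G$ on the others. By subdivision invariance it does not depend on the choice of curves.

\subsection{Integration over the residual fields}\label{sec:res}

Fix a $1$-form $\nu$ of integral one supported in the interior of $\partial_0$. Trivialize $E$ flatly along $\partial_0$ and take $\bA=X\nu$, with $X\in\g$ a boundary parameter. Haar measure for the holonomy along $\partial_0$ is then $j(X)\,\dd X$. Let $h$ denote the holonomies of $m+A$ along the curves in \eqref{coords}.

\begin{lemma}\label{lem:lin}
The formal map $(\sa,X,\xi)\mapsto(\tau,h)$ has invertible linear part.
\end{lemma}

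\begin{proof}
The dimensions agree by \eqref{euler}, so we prove injectivity. The linear part $A_1=\sa+K(J+J_\partial)$ of $A$ satisfies $\dd A_1=-e_\beta\tau_1^\beta$ on $\Sigma\setminus x$, where $\tau_1$ is the linear part of $\tau$. If the linear parts of $\tau$ and $h$ vanish, then $A_1=\dd u$ on $\Sigma\setminus x$ with $u|_{\partial_1}=0$. Integrating around $x_s$ gives $\xi_s=0$, and integrating along $\partial_0$ gives $X=0$. Then $\sa$ is exact relative to $\partial\Sigma$, so $\sa=0$.
\end{proof}

Integrating \eqref{alldiagrams} over $\sfb$, with the factor $(2\pi\hbar)^{-\dim H^2}$ used in \cite{IM}, produces $\delta(\tau)$. As in \cite{CMR}, the product $\delta(\tau)\,\dd\sa$ is normalized by the Reidemeister torsion of $(\Sigma,\partial\Sigma;E)$. We compute the torsion with the cell complex $\g^N\to\g$ given by the spine and its one face. For $k=0$ the linear part of $h$ identifies $\ker\tau_1$ with $\g^N$, and
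\[
0\longrightarrow H^1\longrightarrow\ker\tau_1\xrightarrow{\ X\ }\g\xrightarrow{\ \tau_1\ }H^2\longrightarrow0
\]
is, up to signs, the exact sequence of this complex. So the normalization says that
\begin{equation}\label{norm}
\delta(\tau)\,\dd\sa\,\dd X=h^*\vol_\emptyset\qquad\text{at the origin, for }k=0 .
\end{equation}

For the integral over $\sa$ we use the method of collective coordinates \cite{GS}. We insert $1=\int_{G^N}\dd g\,\delta(\hol_\gamma,g)$ in the path integral. For each $g$ we expand around a flat connection $m$ with $\hol_\gamma(m)=g$, using any regular propagator. No continuity of these choices in $g$ is required.

\begin{definition}\label{def:Z}
Let $\phi$ be an observable on a graph $\Gamma\supset\gamma$. The partition function with $\phi$ inserted, integrated over the residual fields, is
\begin{align}
Z[\phi]&=\sum_{k\ge0}\frac{(\ii/\hbar)^k}{k!}\int_{(\Sigma\setminus\Gamma)^k}\prod_s\mu(x_s)\int_{G^N}\dd g\;z_x(g),\label{Z}\\
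z_x(g)&=\prod_sV(\ii\hbar\partial_{\xi_s})\Big|_{\xi=0}\int\dd\sa\;j(X)\,\dd X\;\delta(\tau)\,\delta\big(\hol_\gamma(m+A),g\big)\,\e^W\phi(m+A).\label{z}
\end{align}
\end{definition}

The integral in \eqref{z} is algebraic. By Lemma~\ref{lem:lin} with $k=0$, the two delta functions determine $(\sa,X)$ as a formal series in $\xi$. One substitutes this series and divides by the Jacobian. The integrals in \eqref{Z} are performed last, and we shall see that their integrands are bounded.

If $\phi$ is a function of the holonomy around the first circle, then $Z[\phi]$ is the pairing of the state with $\phi$ at fixed holonomies of the other circles. This defines the left side of \eqref{eq:main}.

\section{Moving the sources}\label{sec:moving}

\subsection{Stokes' theorem}

Let the sources $x_s(t)$ move in the interior, for $t$ in an interval $I$, with $\xi_s$ parallel along the path. Let $\bA$ be a $1$-form on $\partial\Sigma\times I$ satisfying
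\begin{equation}\label{flatbdry}
\dd\bA+\tfrac12[\bA,\bA]=0 .
\end{equation}
This means that the boundary field changes by gauge transformations. We read \eqref{tree} on $\Sigma\times I$, with $\delta_{x_s}$ the current dual to the path of $x_s$, and call its solution $\cA=A+\dd t\wedge c$. The proof of Lemma~\ref{lem:reg}(i) applies to $\cA$. In diagrams we treat $\sa$ and $KJ_\partial$ as smooth leaves.

\begin{lemma}\label{lem:leibniz}
The differential of any diagram in $\cA$, $\tau$ or $W$ is given by the graded Leibniz rule, with the following conventions.
\begin{itemize}
\item On an edge between distinct vertices, $\dd\eta=\delta-\Pi$. Here $\delta$ identifies the two ends, and any other edge joining them becomes $\eta_\circ$. Between two external vertices $\delta$ is zero.
\item On an edge from a vertex to itself, $\dd\eta_\circ=-\Pi$.
\item On leaves, $\dd$ is the ordinary differential.
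\item Each internal vertex carries a factor $1_\Sigma$, with $\dd1_\Sigma=\delta_\partial$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply Stokes' theorem along the fibres of the compactified configuration space. The differential of the integrand gives the terms with $-\Pi$ and the differentials of the leaves. We go through the faces.

Suppose two points collide in the interior. Each edge between them is $\eta_0\,\mathrm{id}+r$, with the same $\eta_0$ for both directions. Since $\eta_0\wedge\eta_0=0$, the integrand is $\omega+\eta_0\wedge\omega'$, with $\omega,\omega'$ smooth across this diagonal. As a current $\dd\eta_0=\delta$, so the face contributes $\delta\wedge\omega'$. This is the first rule.

Suppose $l\ge3$ points collide in the interior. On the face, every factor other than the angle forms between these points is pulled back from the base. The face contributes zero by Kontsevich's lemma \cite[Lemma 6.6]{Kon}: for $l\ge3$, the integral over $C_l$ of any product of $2l-3$ forms $\dd\arg(z_i-z_{i'})$ vanishes.

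Suppose $l$ internal vertices tend to a boundary point. On the edges between them $r$ and $\eta_\circ$ restrict to zero, by (P2). The remaining factors are pulled back from the base. So there must be exactly $2l-2$ edges between these vertices. Each vertex has one output, so $2l-2\le l$. The case $l=1$ gives the last rule. For $l=2$ the fibre integral is $\int_{C_{2,0}}\eta_0(z_1,z_2)\wedge\eta_0(z_2,z_1)$. It vanishes, because exchanging the two points preserves the orientation and changes the sign of the form.
\end{proof}

\subsection{The master equation}

We write $\equiv$ for equality modulo the ideal generated by the $\tau^\beta$.

\begin{proposition}\label{prop:master}
There are a formal vector field $v$ in the directions $\sa,\xi$ and a matrix $\Lambda$ of formal series, both depending on $t$ and on the boundary parameters, with the following properties. The field $v$ vanishes at the origin, and $v\xi_s=[\xi_s,u_s]$ for some series $u_s$. Moreover,
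\begin{gather}
(\partial_t+v)\tau=-\Lambda\tau,\label{m1}\\
\dd A+\tfrac12[A,A]\equiv0,\qquad(\partial_t+v)A\equiv\dd c+[A,c]\qquad\text{on }\Sigma\setminus x(t),\label{m2}\\
(\partial_t+v)W+\dv v+\tr\Lambda\equiv0 .\label{m3}
\end{gather}
\end{proposition}

\begin{proof}
In this proof $\dd$ includes the direction $t$, and $\cN=J-\frac12[\cA,\cA]$. Let $\dd t\,u_s$ be the sum of the trees in $\cA$ with the root placed at $x_s$; the edge from $x_s$ to itself carries $\eta_\circ$. Define the odd derivation $Q=\dd t\,v$ by
\[
Q\sa^\alpha=-\int_\Sigma\langle e^\alpha,\cN+J_\partial\rangle,\qquad Q\xi_s=\dd t\,[\xi_s,u_s].
\]
The first expression is a multiple of $\dd t$ for degree reasons. These definitions say that
\[
\Pi(\cN+J_\partial)=Q\sa+e_\beta\tau^\beta,\qquad QJ=[J,\cA].
\]
Put $D=\dd+Q$, $M=\ad_\cA$ and $\cR=D\cA-\cN$.

Besides Lemma~\ref{lem:leibniz}, the computation below uses only multilinearity and the Jacobi identity at a single vertex. Each line is therefore an identity between sums of rooted diagrams, and it remains true when the root is attached to a larger diagram. The term $J$ is understood in this sense: it vanishes at a root away from the sources, and it moves an internal vertex to a source.

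\emph{Trees.} An input of a vertex on the boundary restricts to $\bA$. Hence
\[
D(\cN+J_\partial)=QJ-[D\cA,\cA]-\delta_\partial\wedge\big(\dd\bA+\tfrac12[\bA,\bA]\big).
\]
The last term vanishes by \eqref{flatbdry}. The Jacobi identity gives $[\cN,\cA]=[J,\cA]=QJ$. Therefore
\begin{equation}\label{DN}
D(\cN+J_\partial)=-[\cR,\cA]=M\cR .
\end{equation}
Differentiating \eqref{tree}, we get
\[
D\cA=Q\sa+\cN-\Pi(\cN+J_\partial)-KD(\cN+J_\partial)=\cN-e_\beta\tau^\beta-KM\cR .
\]
Put $\psi_\bullet=(1+KM)^{-1}e_\bullet$, where the inverse is a formal geometric series. Then $\cR=-\psi_\beta\tau^\beta$. The two components of this identity give \eqref{m2}. By \eqref{DN}, $D\tau^\beta=\int\langle e^\beta,M\cR\rangle$. This is \eqref{m1}, with
\[
\dd t\,\Lambda^\beta_{\beta'}=\int_\Sigma\langle e^\beta,M\psi_{\beta'}\rangle .
\]

\emph{Wheels.} A rim vertex on the boundary contributes zero, by (P2) for its incoming rim edge. We have $DM\equiv\ad_\cN=\ad_J-M^2$. By cyclicity,
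\[
DW\equiv\sum_{l\ge1}(-1)^{l-1}\Str\Big((KM)^{l-1}\big(M-\Pi M+KM^2-K\ad_J\big)\Big).
\]
Here the summand $M$ is absent for $l=1$, by the second rule of Lemma~\ref{lem:leibniz}. The summand $M$ for $l+1$ cancels the summand $KM^2$ for $l$. This leaves
\begin{equation}\label{DW}
DW\equiv-\int_\Sigma\langle e^\alpha,M\psi_\alpha\rangle-\int_\Sigma\langle e^\beta,M\psi_\beta\rangle-\Str\big((1+KM)^{-1}K\ad_J\big).
\end{equation}
The second integral is $\dd t\,\tr\Lambda$. Equation \eqref{tree} gives $\partial\cA/\partial\sa^\alpha=\psi_\alpha$, and so $\partial\cN/\partial\sa^\alpha=-M\psi_\alpha$. Thus the first integral is $\partial(Q\sa^\alpha)/\partial\sa^\alpha$. Similarly, $\dd t\,\partial u_s/\partial\xi_s$ is the kernel of $(1+KM)^{-1}K$ with both ends at $x_s$. So the supertrace in \eqref{DW} equals
\[
\dd t\sum_s\tr\Big(\ad_{\xi_s}\frac{\partial u_s}{\partial\xi_s}\Big)=\sum_s\tr\frac{\partial(Q\xi_s)}{\partial\xi_s},
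\]
where we used $\tr\ad_{u_s}=0$. This proves \eqref{m3}.
\end{proof}

We shall use the proposition in the following form. By \eqref{m1}, the field $\partial_t+v$ is tangent to $\{\tau=0\}$ and multiplies $\delta(\tau)$ by $\tr\Lambda$. It annihilates $j(\xi_s)$. By \eqref{m3} it therefore \emph{preserves the density}
\begin{equation}\label{invariant}
\delta(\tau)\,\e^W\,\dd\sa\prod_sj^{1/2}(\xi_s)\,\dd\xi_s ,
\end{equation}
multiplied by any density in the boundary parameters. By \eqref{m2}, on $\{\tau=0\}$ it also \emph{preserves the holonomy} along any curve which avoids the sources and at whose ends $c$ vanishes. On $\partial\Sigma$ we have $c=\iota_{\partial_t}\bA$.

\subsection{A source at the boundary}

Let $p\in\partial\Sigma$ lie outside the support of $\bA$. Take a boundary chart centred at $p$ and a flat frame. Fix once and for all a compactly supported $1$-form $\nu_1$ on $\mathbb R$ of integral one, and let $\nu_\epsilon$ be its pushforward under multiplication by $\epsilon$. Keeping $x'=(x_1,\dots,x_{k-1})$ fixed, we compare two configurations:
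\begin{enumerate}
\item[(I)] sources at $x'$, a source $\xi_k$ at $\ii\epsilon$, and boundary field $\bA$;
\item[(II)] sources at $x'$ only, and boundary field $\bA-\xi_k\nu_\epsilon$.
\end{enumerate}

\begin{lemma}\label{lem:limit}
As $\epsilon\to0$, the series $\tau$ has the same limit in (I) and (II). So does the holonomy along any fixed curve avoiding $p$ and $x'$. The series $W$ has a limit in both cases, and
\[
\lim W^{\rm I}-\lim W^{\rm II}=w(\xi_k),\qquad w(\xi)=\sum_{l\ge2}w_l\tr\ad_\xi^l .
\]
The numbers $w_l$ do not depend on $\Sigma$, $m$, $\eta$, $p$, $x'$ or $\bA$.
\end{lemma}

\begin{proof}
The two cases differ only in the leaf containing $\xi_k$. Away from $p$ this leaf is smooth in $\epsilon\ge0$ and equals $\eta(\cdot,p)\xi_k$ at $\epsilon=0$. Near $p$, by (P3), it is $\xi_k\,\dd F(z/\epsilon)$ plus a form that is smooth in $(z,\epsilon)$, where
\[
F^{\rm I}(\zeta)=\frac1{2\pi}\arg(\zeta^2+1),\qquad F^{\rm II}(\zeta)=\frac1\pi\int_{\mathbb R}\arg(\zeta-y)\,\nu_1(y).
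\]
Both functions are smooth up to the real axis. Near infinity both equal $\frac1\pi\arg\zeta$ plus a smooth function of $1/\zeta$ vanishing at $0$.

In both cases mark the point $\ii\epsilon$. Let $Y$ be the compactified space of configurations of the internal vertices of a diagram, with $\epsilon\in[0,\epsilon_0]$ varying. By the preceding paragraph the integrand extends to a smooth form on $Y$. For a tree rooted at an interior point, we first contract with a smooth lift of a tangent vector at the root. Stokes' theorem on the part of $Y$ over $[0,\epsilon]$ shows that the fibre integral at $\epsilon$ converges to the integral over the faces lying over $0$.

These faces are indexed by the set $S$ of internal vertices that collapse to $p$ at scale $\epsilon$. The face $S=\emptyset$ gives the diagram with leaf $\eta(\cdot,p)\xi_k$, which is the same in (I) and (II).

For $S\ne\emptyset$ the face has a fibre of dimension $2|S|$. The only factors with components along it are the forms $\eta_0$ on edges within $S$ and the forms $\xi_k\,\dd F$ on leaves entering $S$. Each occupies one of the $2|S|$ inputs of $S$, so all these inputs must be of these two kinds. Suppose $S$ contains a vertex that is not on a rim. Following inputs, we reach a vertex of $S$ with two leaves, and the integrand vanishes because $[\xi_k,\xi_k]=0$. Otherwise $S$ is an entire rim and all its spokes are leaves $\xi_k\,\dd F$. This happens only in $W$. The contribution is $\tr\ad_{\xi_k}^{|S|}$ times an integral over configurations in the half-plane that depends only on $|S|$ and $F$.

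This proves the statements on $\tau$ and $W$, and the pointwise convergence of $A$ in the interior. The proof of \eqref{bound} applies uniformly in $\epsilon$, with $x_k=\ii\epsilon$, since $|\dd F(z/\epsilon)|\le C|z-\ii\epsilon|^{-1}$ in both cases. So $A$ is uniformly bounded along the curve. Along boundary parts of the curve it equals $\bA$ for small $\epsilon$. The holonomies converge by dominated convergence.
\end{proof}

\section{2D Yang-Mills for general surfaces}\label{sec:general}

\subsection{The volume form on the moduli space}

We return to $\bA=X\nu$. By \eqref{m2}, the connection $m+A$ is flat on $\Sigma\setminus x$ when $\tau=0$. By Lemma~\ref{lem:lin}, $h$ identifies $\{\tau=0\}$ with the formal neighbourhood of $m$ in $\M_x$.

\begin{theorem}\label{thm:vol}
For every flat connection $m$, every regular propagator and every configuration $x$,
\begin{equation}\label{vol}
\delta(\tau)\,\e^W\,\dd\sa\;j(X)\,\dd X\prod_{s=1}^kj^{1/2}(\xi_s)\,\dd\xi_s=h^*\vol_x .
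\end{equation}
\end{theorem}

\begin{proof}
Write the left side as $h^*(\Theta_x\vol_x)$, with $\Theta_x$ a formal function on $\M_x$. We have to show that $\Theta_x=1$.

\emph{Step 1: isotopy.} Move the sources, keeping $\bA$ fixed. Then $c$ vanishes on $\partial\Sigma$, so $\partial_t+v$ preserves both $h$ and the left side of \eqref{vol}. Hence $\Theta_{x(t)}$ is independent of $t$ when the spaces $\M_{x(t)}$ are identified by the isotopy.

\emph{Step 2: removing a source.} Let $\sigma$ be a simple path which avoids $x'$ and joins $x_k$ to a point $p\in\partial_0$ between $q$ and the support of $\nu$. Restriction to the complement of $\sigma$ defines a map $\pi_\sigma\colon\M_x\to\M_{x'}$. Choose the lasso around $x_k$ to follow $\partial_0$ and $\sigma$, and choose the other curves in \eqref{coords} to avoid $\sigma$. Then $(\pi_\sigma,U_k)$ identifies $\M_x$ with $\M_{x'}\times G$, and $\vol_x$ with the product measure. We claim that
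\begin{equation}\label{remove}
\Theta_x=\pi_\sigma^*\Theta_{x'}\cdot\kappa(\log U_k),\qquad \kappa=\e^{w}j^{-1/2}.
\end{equation}

By Step 1 we may move $x_k$ along $\sigma$ to the point $\ii\epsilon$ near $p$. This is configuration (I). Fix a point $q'$ between $p$ and the support of $\nu$. The boundary field vanishes between $q$ and $q'$. So, in the flat frame along $\partial_0$, the element $U_k$ is the holonomy along a fixed interior arc from $q'$ to $q$ passing above $p$. All components of $h$ are now holonomies along curves that do not depend on $\epsilon$ and avoid $p$. We use the same curves to define $h$ in configuration (II).

In (II), flatness gives $U_k=\e^{\xi_k}$ on $\{\tau=0\}$. Define $X'$ by $\e^{X'}=\e^{-\xi_k}\e^X$. The boundary fields $X\nu-\xi_k\nu_\epsilon$ and $X'\nu$ have the same holonomy along $\partial_0$. They are therefore related by a formal gauge transformation $\e^{\vartheta}$ with $\vartheta$ supported in $\partial_0$. Apply Proposition~\ref{prop:master} to the family of gauge transforms by $\e^{t\vartheta}$, with $X$ and $\xi_k$ as boundary parameters. It preserves \eqref{invariant} and the components of $h$ in $\M_{x'}$. At fixed $\xi_k$ we have $j(X)\,\dd X=j(X')\,\dd X'$. Hence in (II), for every small $\epsilon$,
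\[
\delta(\tau)\,\e^W\,\dd\sa\;j(X)\,\dd X\;j(\xi_k)\,\dd\xi_k\prod_{s<k}j^{1/2}(\xi_s)\,\dd\xi_s=h^*\big(\pi_\sigma^*\Theta_{x'}\cdot\vol_x\big).
\]

Compare this with the definition of $\Theta_x$ in (I), and let $\epsilon\to0$. By Lemma~\ref{lem:limit} the maps $(\tau,h)$ have a common limit. Its linear part is invertible: on $\ker\tau_1$ the last component is $\xi_k$, and at $\xi_k=0$ it is the map of Lemma~\ref{lem:lin} for $x'$. The ratio of the two limiting densities is $\e^{w(\xi_k)}j^{-1/2}(\xi_k)$. This proves \eqref{remove}.

\emph{Step 3: the factor $\kappa$.} The series $\kappa$ depends only on $\g$, so we may compute it in one example. On a disk $\M_\emptyset$ is a point, and $\Theta_\emptyset=1$ by \eqref{norm}. Appendix~\ref{app:disk} verifies \eqref{vol} for one source at the centre of the round disk, with an explicit regular propagator. So $\kappa=1$, and in general
\begin{equation}\label{remove2}
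\Theta_x=\pi_\sigma^*\Theta_{x'}\qquad\text{for every path $\sigma$ as above}.
\end{equation}

\emph{Step 4: no sources.} Let $\gamma_l$ be an arc of the spine, and put a single source $x$ on it. Inside the cut disk choose two paths $\sigma_+$ and $\sigma_-$ from $x$ to $\partial_0$, leaving $\gamma_l$ on opposite sides. Push $\gamma_l$ off $x$ in the two possible ways, obtaining arcs $\gamma_l^\pm$ disjoint from $\sigma_\pm$. Their holonomies $g_l^\pm$, together with the holonomies along the other arcs of the spine, are independent coordinates on $\M_x\cong G^{N+1}$. Applying \eqref{remove2} to both paths gives
\[
\Theta_\emptyset(g_1,\dots,g_l^+,\dots,g_N)=\Theta_x=\Theta_\emptyset(g_1,\dots,g_l^-,\dots,g_N).
\]
So $\Theta_\emptyset$ does not depend on its $l$-th argument. As $l$ is arbitrary, $\Theta_\emptyset$ is constant, and it equals $1$ by \eqref{norm}. Induction on $k$ using \eqref{remove2} completes the proof.
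\end{proof}

\subsection{Partition function and Wilson graphs}

Define a central distribution $\Delta_V$ on $G$, supported at the identity, by
\[
\int_G\Delta_V(U)\,\varphi(U)\,\dd U=V(\ii\hbar\partial_\xi)\big(j^{1/2}(\xi)\,\varphi(\e^\xi)\big)\Big|_{\xi=0}.
\]
For an irreducible representation $R$ of a connected compact group, Kirillov's character formula \cite{Kir} states that
\[
j^{1/2}(\xi)\,\chi_R(\e^\xi)=\dim R\int_{\mathcal O}\e^{\ii\langle b,\xi\rangle}\,\dd b ,
\]
where $\mathcal O$ is the coadjoint orbit of $\lambda_R+\rho$ with its invariant probability measure. Applying this to each constituent for the identity component gives $\int\Delta_V\overline{\chi_R}=V_R\dim R$. Hence $\Delta_V=\sum_R(\dim R)V_R\chi_R$, and
\begin{equation}\label{heat}
P_a:=\sum_{k\ge0}\frac{(\ii a/\hbar)^k}{k!}\Delta_V^{*k}=\sum_R(\dim R)\,\e^{\frac{\ii}{\hbar}aV_R}\chi_R .
\end{equation}

\begin{theorem}\label{thm:wilson}
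Let $\phi$ be an observable on a graph $\Gamma\supset\gamma$, and let $a_f=\int_f\mu$ for each face $f$. For every choice of regular propagators,
\[
Z[\phi]=\int\prod_{e\not\subset\partial_1}\dd U_e\;\phi(U)\prod_fP_{a_f}(U_{\partial f})
\]
as power series in $\mu$. If $\phi$ is a finite linear combination of matrix coefficients, the series converges for all $\mu$.
\end{theorem}

\begin{proof}
We first compute the holonomy of a lasso on $\{\tau=0\}$. Shrink its loop to a circle of radius $\varepsilon$ around $x_s$, with the tail arriving radially. By Lemma~\ref{lem:reg}(ii), the holonomy of the circle is $\e^{\xi_s}+O(\varepsilon^{1/2})$, and the transport along the tail has a limit $T_s$. By flatness the holonomy of the lasso does not depend on $\varepsilon$. Therefore
\[
U_s=\e^{Y_s},\qquad Y_s=\Ad_{T_s}\xi_s .
\]

Now impose also $\hol_\gamma=g$, so that $T_s$ becomes a formal series in $\xi$. By Theorem~\ref{thm:vol}, the integral in \eqref{z}, multiplied by $\dd\xi$, is the pullback under $\xi\mapsto Y$ of
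\[
\phi(g,\e^{Y})\prod_sj^{1/2}(Y_s)\,\dd Y_s .
\]
Here $\phi$ is regarded as a function on $\M_x$. Formula \eqref{z} pairs this density with the product of the invariant distributions $\varphi\mapsto V(\ii\hbar\partial)\varphi(0)$ in the variables $\xi_s$.

We may pair it with the same distributions in the variables $Y_s$ instead. Indeed, only a finite jet of $T_s$ matters, so we may take $T_s$ smooth, and then $\xi\mapsto Y$ is a local diffeomorphism. Approximate the distributions by smooth invariant functions with shrinking supports. These take the same values at $\xi_s$ and $Y_s$, so the claim follows by changing variables. We obtain
\[
z_x(g)=\int_{G^k}\phi(g,U)\prod_s\Delta_V(U_s)\,\dd U_s ,
\]
which is smooth in $g$.

Integrate over $g$, and refine $\Gamma$ so that each face contains at most one source. By the description of $\vol_x$ in Section~\ref{sec:lattice}, the result is \eqref{lattice} with weight $\Delta_V$ on the faces containing a source and $\delta_G$ on the others. Subdivision invariance gives
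\[
\int_{G^N}\dd g\;z_x(g)=I_\Gamma\big(\Delta_V^{*k_f};\phi\big),
\]
where $k_f$ is the number of sources in the face $f$. This depends on $x$ only through the $k_f$. Substituting in \eqref{Z} and using \eqref{heat} gives the formula.

If $\phi$ is a finite combination of matrix coefficients, it remains one after the change of variables described below \eqref{lattice}. Only finitely many $R$ then contribute on each face, and $Z[\phi]$ is a finite sum of exponentials of linear functions of the $a_f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\Gamma=\partial\Sigma\cup\gamma$, which has one face, and let $\phi$ be a function of the holonomy around the first circle. Each of the $N$ arcs of the spine occurs twice in the boundary of the face, with opposite orientations. We integrate over its variable using one of the Schur relations
\[
\int_G\chi_R(CUC'U^{-1})\,\dd U=\frac{\chi_R(C)\chi_R(C')}{\dim R},\qquad
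\int_G\chi_R(CU)\chi_R(C'U^{-1})\,\dd U=\frac{\chi_R(CC')}{\dim R}.
\]
After $N$ integrations, the term $R$ of \eqref{heat} becomes $(\dim R)^{1-N}\e^{\frac\ii\hbar aV_R}$ times the product of the characters of the boundary holonomies. Since $1-N=\chi(\Sigma)$, this is \eqref{eq:main}. Convergence follows from the last statement of Theorem~\ref{thm:wilson}.
\end{proof}

\subsection{Closed surfaces}\label{sec:closed}

Let $\Sigma$ be closed, and let $\mu$ vanish on a small disk. Theorem~\ref{main} applies to the complement of the disk. The state of a disk of zero area is $\delta_G=\sum_R(\dim R)|R\rangle$. Gluing the two states by the pairing of class functions, as in \cite{IM}, gives
\[
Z(\Sigma)=\sum_R(\dim R)^{\chi(\Sigma)}\,\e^{\frac{\ii}{\hbar}aV_R}
\]
for all regular propagators on the two pieces. Like \eqref{IM} for $n=0$, this is an identity term by term in $R$. The order of summation matters here. For the Yang-Mills potential, $\sum_R(\dim R)^{\chi(\Sigma)}V_R^k$ diverges for large $k$. So Theorem~\ref{main} has no analogue for $n=0$ as an identity of power series in the area.

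\appendix

\section{Propagator in the Lorenz gauge}\label{app:prop}

Choose any Riemannian metric on $\Sigma$ and an invariant inner product on $\g$. Let $\mathcal G_+$ and $\mathcal G_-$ be the Green kernels of the Laplacian on sections of $E$, with Neumann and Dirichlet boundary conditions respectively. The Neumann Laplacian is inverted on the orthogonal complement of the flat sections. With relative boundary conditions, the kernel of $\dd^*\Delta^{-1}$ is
\[
\eta=-*_x\dd_x\mathcal G_+-*_y\dd_y\mathcal G_- .
\]
Hodge theory gives (P1), with harmonic representatives. The boundary conditions give (P2).

In a holomorphic chart and a flat frame, the Laplacian is a function times the Euclidean one. In a boundary chart write
\[
\mathcal G_\pm=-\frac1{2\pi}\big(\log|z-w|\pm\log|z-\bar w|\big)\,\mathrm{id}+r_\pm .
\]
The remainder $r_-$ is harmonic and satisfies the Dirichlet condition in each variable, so it is smooth by reflection. The same argument applies to $r_+$ with the Neumann condition, after subtracting a smooth kernel of finite rank that accounts for the flat sections. In an interior chart the second logarithm is omitted. Since $*\,\dd\log|z|=\dd\arg z$, this gives (P3).

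\section{Computation of the diagrams on the round disk}\label{app:disk}

We verify \eqref{vol} for the unit disk with the trivial connection and one source $\xi$ at the origin. Take
\[
\eta(z,w)=\frac1{2\pi}\dd\arg\big((z-w)(1-z\bar w)\big)-\frac{|z|^2}{2\pi}\dd\arg z .
\]
For $|z|=1$ we have $(z-w)(1-z\bar w)=z|z-w|^2$, which gives (P2). Condition (P1) holds with $\Pi$ the normalized area form in $z$. Condition (P3) follows by a M\"obius transformation.

Let $\theta=\arg z$. A gauge transformation that is trivial at $q$ takes $X\nu$ to $X\,\dd\theta/2\pi$. By Proposition~\ref{prop:master} we may use the latter boundary field. The linear term of \eqref{tree} is then
\[
A=\big((1-|z|^2)\,\xi+|z|^2X\big)\frac{\dd\theta}{2\pi}.
\]
It satisfies $[A,A]=0$, so it is the full solution, and $\tau=\xi-X$. On $\{\tau=0\}$ we have $A=\xi\,\dd\theta/2\pi$ and $U_1=\e^\xi$. Thus \eqref{vol} reduces to
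\begin{equation}\label{goal}
W=-\tfrac12\log j(\xi).
\end{equation}
The corresponding wheel weights in the half-plane are known \cite{Wil,VdB}. We compute ours directly, to fix the signs.

The wheel with one vertex vanishes. For $l\ge2$ we have $\Str(K\ad_A)^l=c_l\tr\ad_\xi^l$, where
\[
c_l=\int\bigwedge_{i=1}^l\Big(\eta(z_i,z_{i+1})\wedge\frac{\dd\theta_{i+1}}{2\pi}\Big),\qquad z_{l+1}=z_1 .
\]
Put $z=\e^{s+\ii\theta}$ and $w=\e^{s'+\ii\theta'}$, with $s,s'<0$ and $s\ne s'$. Expanding the logarithms, we find that $\eta=-T_+\,\dd s+T_-\,\dd s'$ modulo $\dd\theta$ and $\dd\theta'$, where
\[
T_\pm=\frac1{2\pi}\sum_{p\ge1}k_p^\pm(s,s')\sin p(\theta-\theta'),\qquad
k^\pm_p(s,s')=\e^{-p|s-s'|}\pm\e^{p(s+s')}.
\]
The spokes supply every $\dd\theta_i$. So either every rim edge supplies $\dd s'$, or every rim edge supplies $\dd s$. Reordering the differentials gives
\[
c_l=\int\Big(\prod_iT_-(z_i,z_{i+1})-\prod_iT_+(z_i,z_{i+1})\Big)\prod_i\frac{\dd s_i\,\dd\theta_i}{2\pi}.
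\]
This integral converges absolutely. For distinct $s_i$ the Fourier series converge uniformly, and the integral over the angles is
\[
-\sum_{p\ne0}\Big(\frac{\operatorname{sgn}p}{4\pi\ii}\Big)^l\Big(\prod_ik^+_{|p|}(s_i,s_{i+1})-\prod_ik^-_{|p|}(s_i,s_{i+1})\Big).
\]
The last bracket is non-negative. Let $f$ be the $l$-fold convolution of $\e^{-|p||s|}$ on $\mathbb R$. By the method of images, the $l$-th power of $k_{|p|}^\pm$ on the half-line has kernel $f(s-s')\pm f(s+s')$. So the bracket integrates to
\[
2\int_{-\infty}^0f(2s)\,\dd s=\frac12\int_{\mathbb R}f=\frac12\Big(\frac2{|p|}\Big)^l .
\]
This is summable in $p$, which justifies integrating term by term. We get $c_l=-\frac12\sum_{p\ne0}(2\pi\ii p)^{-l}$, and therefore
\[
W=-\frac12\sum_{p\ge1}\tr\log\Big(1+\frac{\ad_\xi^2}{4\pi^2p^2}\Big)=-\frac12\log j(\xi).
\]
This proves \eqref{goal}.

\begin{thebibliography}{99}
\small
\bibitem{AI} A.~Alekseev and N.~Ilieva, \emph{Quantum gauge fields and flat connections in 2-dimensional BF theory}, arXiv:1012.0026.
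\bibitem{AT} A.~Alekseev and C.~Torossian, \emph{Kontsevich deformation quantization and flat connections}, Commun. Math. Phys. \textbf{300} (2010), arXiv:0906.0187.
\bibitem{BT} M.~Blau and G.~Thompson, \emph{Lectures on 2d gauge theories: topological aspects and path integral techniques}, hep-th/9310144.
\bibitem{CMR} A.~S.~Cattaneo, P.~Mnev and N.~Reshetikhin, \emph{Perturbative quantum gauge theories on manifolds with boundary}, Commun. Math. Phys. \textbf{357} (2018) 631, arXiv:1507.01221.
\bibitem{Duf} M.~Duflo, \emph{Op\'erateurs diff\'erentiels bi-invariants sur un groupe de Lie}, Ann. Sci. \'Ecole Norm. Sup. \textbf{10} (1977) 265.
\bibitem{GSY} O.~Ganor, J.~Sonnenschein and S.~Yankielowicz, \emph{The string theory approach to generalized 2D Yang-Mills theory}, hep-th/9407114.
\bibitem{GS} J.-L.~Gervais and B.~Sakita, \emph{Extended particles in quantum field theories}, Phys. Rev. D \textbf{11} (1975) 2943.
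\bibitem{IM} R.~Iraso and P.~Mnev, \emph{Two-dimensional Yang-Mills theory on surfaces with corners in Batalin-Vilkovisky formalism}, Commun. Math. Phys. \textbf{370} (2019), arXiv:1806.04172.
\bibitem{Kir} A.~A.~Kirillov, \emph{Lectures on the Orbit Method}, Grad. Stud. Math. \textbf{64}, Amer. Math. Soc., 2004.
\bibitem{Kon} M.~Kontsevich, \emph{Deformation quantization of Poisson manifolds}, Lett. Math. Phys. \textbf{66} (2003) 157, q-alg/9709040.
\bibitem{Lev} T.~L\'evy, \emph{Yang-Mills measure on compact surfaces}, Mem. Amer. Math. Soc. \textbf{166} (2003).
\bibitem{Mig} A.~A.~Migdal, \emph{Recursion equations in gauge theories}, Sov. Phys. JETP \textbf{42} (1975) 413.
\bibitem{Mn} P.~Mnev, \emph{Discrete BF theory}, arXiv:0809.1160.
\bibitem{Ng} T.~Nguyen, \emph{Quantum Yang-Mills theory in two dimensions: exact versus perturbative}, arXiv:1508.06305.
\bibitem{Tor} C.~Torossian, \emph{Sur la conjecture combinatoire de Kashiwara-Vergne}, J. Lie Theory \textbf{12} (2002) 597.
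\bibitem{VdB} M.~Van den Bergh, \emph{The Kontsevich weight of a wheel with spokes pointing outward}, arXiv:0710.2411.
\bibitem{Wil} T.~Willwacher, \emph{A counterexample to the quantizability of modules}, Lett. Math. Phys. \textbf{81} (2007) 265.
\bibitem{W91} E.~Witten, \emph{On quantum gauge theories in two dimensions}, Commun. Math. Phys. \textbf{141} (1991) 153.
\bibitem{W92} E.~Witten, \emph{Two dimensional gauge theories revisited}, J. Geom. Phys. \textbf{9} (1992) 303.
\end{thebibliography}

\end{document}
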